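\documentclass{amsart}

\usepackage{amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\newcommand{\BB}{\mathsf{B}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Orbits of plane partitions]{Orbits of plane partitions:\\ A sharp form of the Cameron--Fon-Der-Flaass conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
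Let $k$ be the cardinality of a rowmotion orbit of plane partitions in an $a \times b \times c$ box, where $a \leq b \leq c$, and put $q = a+b+c-1$. R.~Patrias and O.~Pechenik (2020) settled a conjecture of P.~Cameron and D.~Fon-Der-Flaass by proving that $d = \gcd(k,q)$ exceeds $1$. We prove the stronger inequality $\lceil bd/q \rceil + \lceil cd/q \rceil \leq d$.

This is best possible. Every divisor $d$ of $q$ satisfying the inequality is itself the cardinality of an orbit, with the possible exception of $d=4$ in four small boxes. As a consequence we find, for every box, the greatest common divisor of all the orbit cardinalities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many cyclic actions in dynamical algebraic combinatorics have orbits that are hard to predict, yet whose cardinalities are arithmetically tied to a single small number. This behavior is known as \emph{resonance} \cite{DPS}. A central example is \emph{rowmotion} of plane partitions, an action that goes back to P.~Duchet \cite{Duchet} and to A.~Brouwer and A.~Schrijver \cite{BS}. In this paper we determine how strong the arithmetic tie is in that example.

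For a finite poset $\PP$, let $J(\PP)$ be its set of order ideals. \newword{Rowmotion}, so named in \cite{SW}, is the permutation $\Psi$ of $J(\PP)$ that sends $I$ to the smallest order ideal containing all minimal elements of $\PP - I$. Let $\BB_{a,b,c}$ be the product of chains with $a$, $b$, and $c$ elements, so that $J(\BB_{a,b,c})$ is the set of plane partitions in an $a \times b \times c$ box. Throughout, $a,b,c$ are positive integers and
\[
q = a+b+c-1.
\]

P.~Cameron and D.~Fon-Der-Flaass \cite{CF} conjectured in 1995 that when $q$ is prime, it divides the cardinality of each $\Psi$-orbit of $J(\BB_{a,b,c})$. After partial results in \cite{CF,DPS}, R.~Patrias and O.~Pechenik proved the conjecture in the following stronger form.

\begin{theorem}[\cite{PP}]\label{thm:PP}
If $k$ is the cardinality of a $\Psi$-orbit of $J(\BB_{a,b,c})$, then $\gcd(k,q) > 1$.
\end{theorem}

For composite $q$, this leaves open which divisors of $q$ occur as $\gcd(k,q)$. To state the answer, order the sides so that $a \leq b \leq c$, and call a positive divisor $d$ of $q$ \newword{admissible} if
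\[
\left\lceil \frac{bd}{q} \right\rceil + \left\lceil \frac{cd}{q} \right\rceil \leq d.
\]

\begin{theorem}\label{thm:main}
Let $a \leq b \leq c$.
\begin{enumerate}
\item If $k$ is the cardinality of a $\Psi$-orbit of $J(\BB_{a,b,c})$, then $\gcd(k,q)$ is admissible, as is every divisor of $q$ that is a multiple of $\gcd(k,q)$.
\item If $d$ is admissible, then $J(\BB_{a,b,c})$ has a $\Psi$-orbit whose cardinality divides $d$. It has one of cardinality exactly $d$, except possibly when $d=4$ and $(a,b,c)$ is $(3,3,3)$, $(4,4,5)$, $(5,6,6)$, or $(7,7,7)$.
\end{enumerate}
\end{theorem}

Since $1$ is never admissible, part~(1) contains Theorem~\ref{thm:PP}. Outside the four listed boxes, the values of $\gcd(k,q)$ are precisely the admissible divisors. We do not decide whether the value $4$ occurs in those four boxes. This does not affect the following corollary, which identifies all boxes for which the conclusion of the Cameron--Fon-Der-Flaass conjecture holds.

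\begin{corollary}\label{cor:main}
Let $a \leq b \leq c$. The greatest common divisor of the cardinalities of all $\Psi$-orbits of $J(\BB_{a,b,c})$ equals the greatest common divisor of the admissible divisors of $q$. Every orbit cardinality is a multiple of $q$ if and only if
\[
\lceil b/p \rceil + \lceil c/p \rceil > q/p \quad \text{for every prime $p$ dividing $q$.}
\]
\end{corollary}

Indeed, Theorem~\ref{thm:main} says that each orbit cardinality is a multiple of an admissible divisor and vice versa. It also says that $q/p$ is admissible exactly when some $\gcd(k,q)$ divides $q/p$.

For example, take $q=25$, where Theorem~\ref{thm:PP} gives divisibility by $5$. In the $4 \times 6 \times 16$ box every orbit cardinality is a multiple of $25$, whereas the $4 \times 7 \times 15$ box has an orbit of cardinality $5$.

\begin{remark}
Theorem~\ref{thm:main} does not bound the cofactor $k/\gcd(k,q)$, which can be large. The $4 \times 10 \times 13$ box has $q = 26$ and an orbit of cardinality $26 \cdot 47$ \cite{Pechenik:frames}. For $a=3$ the cofactor is conjectured always to be $1$; see \cite{DPS,PPS}.
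\end{remark}

The orbit cardinalities were already known for the thinnest boxes. For $a=1$, Fon-Der-Flaass \cite{FDF} showed that they are the numbers $q/m$ with $m$ dividing both $b$ and $c$. For $a \leq 2$, they are determined by the cyclic sieving theorem of D.~Rush and X.~Shi \cite{RS}. The orbits that correspond to standard Young tableaux are counted by a theorem of B.~Rhoades \cite{Rhoades}. Pechenik \cite{Pechenik:minuscule} extended Theorem~\ref{thm:PP} to all minuscule posets, with the same lower bound on the greatest common divisor. For general boxes, we know of no earlier improvement on Theorem~\ref{thm:PP}.

Our proof owes several ideas to earlier work. As in \cite{PP}, we pass to increasing tableaux using a bijection of K.~Dilks, Pechenik, and J.~Striker \cite{DPS}. The argument of \cite{PP} then rests on the periodicity of the \emph{frame} of a tableau, which Pechenik \cite{Pechenik:frames} derived from a theorem of H.~Thomas and A.~Yong \cite{TY} on longest increasing subsequences. We use those subsequences directly, together with a dual statistic, and prove an inequality relating the two. That inequality was suggested by the comparison of tropical and Kapranov ranks in \cite{DSS}, though we use no tropical algebra. Our constructions of short orbits use the \emph{inflation} operation of H.~Mandel and Pechenik \cite{MP}.

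In Section~\ref{sec:reformulation}, we reduce the two parts of Theorem~\ref{thm:main} to statements about tableaux. These are proved in Sections~\ref{sec:necessary} and~\ref{sec:sufficient}.

\section{Reformulation in terms of $K$-promotion}\label{sec:reformulation}

Let $a \times b$ be the rectangle of boxes $(i,j)$ with $1 \leq i \leq a$ and $1 \leq j \leq b$, in matrix coordinates. The \newword{successors} of $(i,j)$ are those of $(i+1,j)$ and $(i,j+1)$ that lie in the rectangle, and $(i,j)$ is a \newword{predecessor} of each. An \newword{increasing tableau} gives each box an integer label smaller than the labels of its successors. Let $\inc^q(a \times b)$ be the set of increasing tableaux with labels in $\{1, \dots, q\}$. We write $T+t$ for the result of adding $t$ to every label of $T$.

To \newword{slide} $T \in \inc^q(a \times b)$, first replace the label $1$, if present, by $\bullet$. Then, for $u = 2, \dots, q$ in turn, change to $u$ each $\bullet$ that is adjacent to a $u$, while changing to $\bullet$ each $u$ that is adjacent to a $\bullet$. Finally, replace any $\bullet$ by $q+1$, and call the result $T^\sharp$. The \newword{$K$-promotion} \cite{Pechenik:CSP} of $T$ is $\Psi(T) = T^\sharp - 1$. This operator permutes $\inc^q(a \times b)$.

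Borrowing a term from \cite{PP}, we call the set of boxes that ever hold a $\bullet$ the \newword{stream-bed} of $T$. The following two rules are immediate from the definition. Together they determine $T^\sharp$ and the stream-bed recursively, starting from $(1,1)$.
\begin{itemize}
\item[(K1)] If $\bbb$ is outside the stream-bed, then $T^\sharp(\bbb) = T(\bbb)$. If $\bbb$ is in the stream-bed, then $T^\sharp(\bbb)$ is the least label in $T$ of a successor of $\bbb$, or $q+1$ if $\bbb = (a,b)$.
\item[(K2)] The box $(1,1)$ is in the stream-bed if and only if $T(1,1) = 1$. Any other box $\bbb$ is in the stream-bed if and only if $T(\bbb) = T^\sharp(\bbb')$ for some predecessor $\bbb'$ of $\bbb$.
\end{itemize}

\begin{example}\label{ex:promotion}
Here is an orbit of cardinality $2$ in $\inc^8(3 \times 3)$, with stream-beds shaded.
\[
T = \begin{ytableau} *(lightgray) 1 & 3 & 5 \\ *(lightgray) 2 & *(lightgray) 4 & 7 \\ *(lightgray) 4 & *(lightgray) 6 & *(lightgray) 8 \end{ytableau}
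\qquad \qquad
\Psi(T) = \begin{ytableau} *(lightgray) 1 & *(lightgray) 2 & *(lightgray) 4 \\ 3 & 5 & *(lightgray) 6 \\ 5 & 7 & *(lightgray) 8 \end{ytableau}
\]
\end{example}

Rowmotion on $J(\BB_{a,b,c})$ is in equivariant bijection with $K$-promotion on $\inc^{q}(a \times b)$ \cite[\S 4]{DPS}. So we may work with tableaux. In the next two theorems, $a,b,c$ may be in any order.

\begin{theorem}\label{thm:necessary}
Suppose the $\Psi$-orbit of $T \in \inc^q(a \times b)$ has cardinality $k$, and let $q = md$ with $d$ a multiple of $\gcd(k,q)$. Then one of $b, b+1, \dots, b+a-1$ is a multiple of $m$.
\end{theorem}

\begin{theorem}\label{thm:sufficient}
Let $q = md$, and let $a_0,b_0,c_0 \in \{1, \dots, m\}$ be congruent to $a,b,c$ modulo $m$. Suppose that $a_0+b_0+c_0 = 2m+1$ or that $a,b,c > m$. Then $\inc^q(a \times b)$ has a $\Psi$-orbit whose cardinality divides $d$. It has one of cardinality exactly $d$, except possibly when $d=4$ and $a,b,c \in \{m+1,m+2\}$.
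\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $q = md$. If $\gcd(k,q)$ divides $d$, Theorem~\ref{thm:necessary} gives an integer $N$ with $b \leq Nm \leq q-c$. Then $\lceil b/m \rceil \leq N$ and $\lceil c/m \rceil \leq d-N$, so $d$ is admissible.

Conversely, suppose $d$ is admissible. Since $m \lceil b/m \rceil = b+m-b_0$, and likewise for $c$, this means that $a+b_0+c_0 \geq 2m+1$. If $a > m$, then $a,b,c > m$. Otherwise $a = a_0$, and the sum $a_0+b_0+c_0$, which is at most $3m$ and congruent to $1$ modulo $m$, equals $2m+1$. In both cases Theorem~\ref{thm:sufficient} applies. In its exceptional case we have $3m+3 \leq 4m+1 \leq 3m+6$, so $2 \leq m \leq 5$. These values give the four listed boxes.
\end{proof}

\section{Proof of Theorem~\ref{thm:necessary}}\label{sec:necessary}

Fix $T \in \inc^q(a \times b)$, with orbit of cardinality $k$. For $t \in \mathbb{Z}$, let $E_t = \Psi^t(T)+t$. Its labels lie in $\{t+1, \dots, t+q\}$. Let $g_i^t(u)$ be the number of labels at most $u$ in row $i$ of $E_t$, and put
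\[
\rho(y,z) = g_1^y(z) \qquad (y \leq z \leq y+q).
\]
Clearly $\rho(y+k,z+k) = \rho(y,z)$.

We will recover $\rho$ from the single tableau $T$ by means of paths. These have vertices $(i,u)$, where $1 \leq i \leq a$ is a row and $u \in \mathbb{Z}$ is a \newword{position}, increasing to the right. A \newword{right path} has steps of the forms
\[
(i,u-1) \to (i,u), \qquad (i+1,u) \to (i,u),
\]
and a \newword{left path} has steps of the forms
\[
(i,u) \to (i,u-1), \qquad (i+1,u) \to (i,u), \qquad (i+1,u) \to (i,u-1).
\]
The \newword{weight} $\wt^t(\gamma)$ of a path $\gamma$ is the sum of $g_i^t(u') - g_i^t(u)$ over its horizontal steps $(i,u) \to (i,u')$. The \newword{cost} of a step $(i+1,u) \to (i,u')$ is $g_i^t(u') - g_{i+1}^t(u)$. Costs are nonnegative, because columns strictly increase. For a path from $(i,y)$ to $(i',z)$, telescoping gives
\begin{equation}\label{eq:cost}
\wt^t(\gamma) = g_{i'}^t(z) - g_i^t(y) - (\text{total cost of } \gamma).
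\end{equation}
For $y \leq z$, let $R^t(y,z)$ be the greatest weight of a right path from $(a,y)$ to $(1,z)$. For $y \geq z$, let $L^t(y,z)$ be the greatest weight of a left path from $(a,y)$ to $(1,z)$.

\begin{example}
Take $T$ as in Example~\ref{ex:promotion}. Then $R^0(2,6) = 2$, attained by a path that picks up the $4$ in row $3$ and the $5$ in row $1$. Also $L^0(6,2) = -1$, attained by $(3,6) \to (2,5) \to (1,4) \to (1,3) \to (1,2)$.
\end{example}

\begin{proposition}\label{prop:paths}
We have $\rho(y+q,z+q) = \rho(y,z)$. Moreover,
\begin{align*}
R^0(y,z) &= \rho(y,z) && \text{for } 0 \leq y \leq z \leq q, \\
L^0(y,z) &= \rho(y,z+q) - b && \text{for } 0 \leq z \leq y \leq q.
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:core}
Let $q = md$, and suppose $\varphi : \{0, \dots, m\} \to \mathbb{Z}$ satisfies
\begin{align*}
R^0(sd,xd) &= \varphi(x-s) && \text{for } 0 \leq s \leq x \leq m, \\
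L^0(sd,xd) &= \varphi(x-s+m) - b && \text{for } 0 \leq x \leq s \leq m.
\end{align*}
Then one of $b, b+1, \dots, b+a-1$ is a multiple of $m$.
\end{proposition}

Theorem~\ref{thm:necessary} follows from these two propositions. The function $\rho$ is unchanged by shifting both arguments by $k$ or by $q$, and hence by any multiple $d$ of $\gcd(k,q)$. So Proposition~\ref{prop:core} applies with $\varphi(x) = \rho(0,xd)$.

In Proposition~\ref{prop:paths}, the periodicity of $\rho$ is part of the main theorem of \cite{Pechenik:frames}, and the formula for $R^0$ follows from \cite[Theorem~6.1]{TY}. We need the formula for $L^0$ as well, and it is easiest to prove all three together.

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
We first show that, for $y,z \in \{t+1, \dots, t+q\}$ in the appropriate order,
\begin{equation}\label{eq:monotone}
R^t(y,z) \leq R^{t+1}(y,z) \qquad \text{and} \qquad L^t(y,z) \leq L^{t+1}(y,z).
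\end{equation}
Write $E, g$ for $E_t, g^t$, and $E', g'$ for $E_{t+1}, g^{t+1}$. For $t+2 \leq u \leq t+q$, rules (K1) and (K2) give the following.
\begin{itemize}
\item[(i)] If $u$ is in row $i$ of $E$ but not of $E'$, then $i > 1$ and $g'_{i-1}(u-1) = g_i(u-1)$. Indeed, $u = E(i,j) = E'(i-1,j)$ for some $j$, and both sides equal $j-1$.
\item[(ii)] If $u$ is in row $i$ of $E'$ but not of $E$, then $i < a$ and $g_{i+1}(u) = g_i(u-1)$. Indeed, $u = E'(i,j) = E(i+1,j)$ for some $j$, with $u < E(i,j+1)$ if $j<b$, and both sides equal $j$.
\item[(iii)] We have $g'_{i-1}(u) \geq g_i(u)$ for $i>1$, since $E'(i-1,j) \leq E(i,j)$ for all $j$.
\end{itemize}

Consider a right path, whose portion in row $i$ runs from position $u_1$ to position $u_2$. If every label $u$ in row $i$ of $E$ with $u_1 < u \leq u_2$ is also in row $i$ of $E'$, keep this portion. Otherwise, let $u$ be the least exception, and replace the portion by the path that follows row $i$ to position $u-1$, steps up, and follows row $i-1$ to position $u_2$. By (i) and (iii), the weight $\wt^{t+1}$ of the new portion is at least the weight $\wt^t$ of the old one. The new portion ends at $(i,u_2)$ or $(i-1,u_2)$, so the new portions join up into a right path with the original endpoints. This proves \eqref{eq:monotone} for $R$.

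Now let $\gamma$ be a left path from $(a,y)$ to $(1,z)$. For any left path $\delta$ from a vertex $(i,u)$ to $(1,z)$, put
\[
V(\delta) = \wt^t(\delta) + g_i(u), \qquad V'(\delta) = \wt^{t+1}(\delta) + g_i(u).
\]
Observe that if $\delta$ starts at $(i,u-1)$, with $t+2 \leq u \leq t+q$, then we can prepend a step from position $u$ without decreasing $V'$. The horizontal step does this unless we are in situation (ii), and then the step from $(i+1,u)$ leaves $V'$ unchanged.

We claim that for each terminal subpath $\gamma_0$ of $\gamma$, starting at $(i,u)$ say, there is a left path $\delta$ from some $(i',u)$ with $i' \geq i$ to $(1,z)$ such that $V'(\delta) \geq V(\gamma_0)$. This is clear when $\gamma_0$ has no steps. Suppose it holds for $\gamma_0$, and prepend the preceding step of $\gamma$. If that step comes from row $i+1$ and $i' = i$, prepend the same step to $\delta$; then $V$ and $V'$ change by the same amount. In every other case, keep $\delta$ if the step is vertical, and extend $\delta$ as in the observation if it is not. This suffices because, by \eqref{eq:cost}, prepending a step never increases $V$. The claim follows, and the case $\gamma_0 = \gamma$ gives \eqref{eq:monotone} for $L$.

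Vertical steps at positions $t$ and $t+q$ have cost $0$ in $E_t$. So by \eqref{eq:cost}, if one of $y,z$ equals $t$ or $t+q$, then $R^t(y,z)$ or $L^t(y,z)$, as appropriate, equals $g_1^t(z) - g_a^t(y)$. For $y \leq z \leq y+q$, we therefore have
\begin{align*}
\rho(y-q,z-q) &= b + L^{y-q}(y,z-q) \leq \dots \leq b + L^{z-q}(y,z-q) \\
&= b - g_a^{z-q}(y) \\
&= R^{z-q}(y,z) \leq \dots \leq R^y(y,z) = \rho(y,z).
\end{align*}
Thus shifting both arguments of $\rho$ by $q$ weakly increases it. Doing so $k$ times returns the original value, so equality holds throughout. The terms with superscript $0$ give the stated formulas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We drop the superscript $0$. There is nothing to prove if $a > m$ or if $m$ divides $b$. So assume $a \leq m$ and write $b = \ell m + r$ with $0 < r < m$. We must show that $m - r \leq a-1$.

For $0 \leq s,x \leq m$, call $(a,sd)$ \newword{source $s$} and $(1,xd)$ \newword{sink $x$}. Let $0<x<m$. A right path from source $0$ to sink $x+1$ shares a vertex with any right path from source $1$ to sink $x$. Exchanging their tails shows that $\varphi(x+1) + \varphi(x-1) \leq 2\varphi(x)$. So the differences $\varphi(x) - \varphi(x-1)$ are weakly decreasing integers. Let $n$ be the number of them that exceed $\ell$, and put $\mu = m-n$.

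In what follows, $\theta$ is either $\ell$ or $\ell+1$. For both choices, $\varphi(x) - \theta x$ attains its maximum $M_\theta$ at $x=n$. Hence a path $\gamma$ from source $s$ to sink $x$ satisfies
\begin{equation}\label{eq:bounds}
\theta s + \wt(\gamma) \leq
\begin{cases}
\theta x + M_\theta & \text{if $\gamma$ is a right path,} \\
\theta x + M_\theta + \theta m - b & \text{if $\gamma$ is a left path.}
\end{cases}
\end{equation}
Choose paths of greatest weight as follows:
\begin{itemize}
\item for $0 \leq \sigma \leq \mu$, a right path $P_\sigma$ from source $\mu - \sigma$ to sink $m - \sigma$;
\item for $0 \leq \xi \leq n$, a left path $Q_\xi$ from source $\mu + \xi$ to sink $\xi$.
\end{itemize}
Each of them gives equality in \eqref{eq:bounds}, for both values of $\theta$.

Define the \newword{$\theta$-score} of a path $\gamma$ from source $s$ to $(i,u)$ to be $\theta s + \wt(\gamma) - g_i(u)$. Appending a horizontal step does not change the score, and appending any other step lowers it by the cost of that step. Let $\pi_i(\sigma)$ and $\chi_i(\xi)$ be the $\ell$-scores of $P_\sigma$ and $Q_\xi$ when stopped anywhere in row $i$. The corresponding $(\ell+1)$-scores are
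\begin{equation}\label{eq:hats}
\hat\pi_i(\sigma) = \pi_i(\sigma) + \mu - \sigma, \qquad \hat\chi_i(\xi) = \chi_i(\xi) + \mu + \xi.
\end{equation}

The chosen paths are \newword{optimal} in the following sense. A right path from any source to a vertex of $P_\sigma$ has $\theta$-score at most that of $P_\sigma$ at that vertex, since otherwise continuing along $P_\sigma$ would violate \eqref{eq:bounds}. The same holds for left paths and $Q_\xi$.

If two of the paths $P_\sigma$ shared a vertex, they would have equal $\theta$-scores there for both $\theta$, contrary to \eqref{eq:hats}. So they are pairwise disjoint, and likewise the $Q_\xi$ are pairwise disjoint. Since a change of row moves the position by $0$ or $-1$, disjoint paths keep their left-to-right order. Thus in every row, $P_{\sigma+1}$ is strictly left of $P_\sigma$, and $Q_{\xi+1}$ is strictly right of $Q_\xi$. Walking horizontally from $P_{\sigma+1}$ to $P_\sigma$, and from $Q_{\xi+1}$ to $Q_\xi$, we obtain from optimality that
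\begin{equation}\label{eq:order}
\pi_i(\sigma+1) \leq \pi_i(\sigma), \qquad \hat\chi_i(\xi+1) \leq \hat\chi_i(\xi).
\end{equation}

We now compare the two kinds of path, using the following statements.
\begin{description}
\item[$A(\sigma,i)$] Some left path from a source reaches the last vertex of $P_\sigma$ in row $i$ with $\ell$-score at least $\pi_i(\sigma)$.
\item[$B(\xi,i)$] Some right path from a source reaches the last vertex of $Q_\xi$ in row $i$ with $(\ell+1)$-score at least $\hat\chi_i(\xi) - (a-i)$.
\end{description}
By \eqref{eq:order}, horizontal paths out of source $\mu$ show that $A(1,a)$ and $B(1,a)$ hold. For $i<a$, appending a vertical step gives two further facts.
\begin{itemize}
\item[(a)] If $A(\sigma,i+1)$ holds, then some left path from a source reaches the first vertex of $P_\sigma$ in row $i$ with $\ell$-score at least $\pi_i(\sigma)$.
\item[(b)] If $B(\xi,i+1)$ holds, and $(i,w)$ is the first vertex of $Q_\xi$ in row $i$, then some right path from a source reaches $(i,w+1)$ with $(\ell+1)$-score at least $\hat\chi_i(\xi) - (a-i)$.
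\end{itemize}
For (b), note that $Q_\xi$ leaves row $i+1$ at position $w$ or $w+1$. The vertical step at that position costs at most $g_i(w+1) - g_i(w) \leq 1$ more than the step taken by $Q_\xi$, and we follow it by a horizontal step if needed. Continuing the paths in (a) and (b) horizontally and using \eqref{eq:order}, we see that
\begin{equation}\label{eq:propagate}
A(\sigma,i+1) \Rightarrow A(\sigma+1,i), \qquad B(\xi,i+1) \Rightarrow B(\xi+1,i),
\end{equation}
for $\sigma < \mu$ and $\xi < n$ respectively.

\smallskip
\noindent\emph{Claim. If $0 \leq \sigma \leq \mu$, $0 \leq \xi \leq n$, and $\sigma + \xi = a-i+1$ with $1 \leq i \leq a$, then $A(\sigma,i)$ or $B(\xi,i)$ holds.}
\smallskip

If $\xi = 0$ or $\sigma = 0$, this follows from $A(1,a)$ or $B(1,a)$ by \eqref{eq:propagate}. In particular, the Claim holds for $i=a$. Proceed by downward induction on $i$, and suppose that $\sigma, \xi \geq 1$ and that $A(\sigma,i)$ and $B(\xi,i)$ both fail. By \eqref{eq:propagate}, so do $A(\sigma-1,i+1)$ and $B(\xi-1,i+1)$. By induction, $B(\xi,i+1)$ and $A(\sigma,i+1)$ therefore hold, and the paths of (a) and (b) both exist.

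In row $i$, let $P_\sigma$ run from position $p$ to position $p' \geq p$, and let $Q_\xi$ run from position $w$ to position $w' \leq w$. Put $G = \chi_i(\xi) - \pi_i(\sigma)$. By \eqref{eq:hats},
\begin{equation}\label{eq:G}
\hat\chi_i(\xi) - (a-i) = \hat\pi_i(\sigma) + G + 1.
\end{equation}

Suppose $G \geq 0$. If $w \geq p'$, then following $Q_\xi$ to $(i,w)$ and walking left to $(i,p')$ would establish $A(\sigma,i)$. So $w+1 \leq p'$, and the right path of (b) can be continued to $(i,p')$. By \eqref{eq:G}, its $(\ell+1)$-score exceeds $\hat\pi_i(\sigma)$. This contradicts the optimality of $P_\sigma$.

Suppose instead $G \leq -1$. If $p \leq w'$, then by \eqref{eq:G}, following $P_\sigma$ to $(i,p)$ and walking right to $(i,w')$ would establish $B(\xi,i)$. So $p > w'$, and the left path of (a) can be continued to $(i,w')$. Its $\ell$-score is at least $\pi_i(\sigma) > \chi_i(\xi)$. This contradicts the optimality of $Q_\xi$. As $G$ is an integer, the Claim is proved.

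Since $a \leq m = \mu + n$, we may apply the Claim with $i=1$ and some $\sigma + \xi = a$. The last vertices of $P_\sigma$ and $Q_\xi$ in row $1$ are their sinks. By \eqref{eq:bounds} with $\theta = \ell$, a left path to the sink of $P_\sigma$ has $\ell$-score at most $\pi_1(\sigma) - r$. So $A(\sigma,1)$ fails, and $B(\xi,1)$ holds. By \eqref{eq:bounds} with $\theta = \ell+1$, a right path to the sink of $Q_\xi$ has $(\ell+1)$-score at most $\hat\chi_1(\xi) - (m-r)$. Hence $m-r \leq a-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sufficient}}\label{sec:sufficient}

Say that $(a,b,c)$ \newword{realizes} $k$ if $\inc^{a+b+c-1}(a \times b)$ has an orbit of cardinality $k$. By the bijection with $J(\BB_{a,b,c})$, this property is symmetric in $a,b,c$. We use three constructions.

\begin{proposition}\label{prop:inflate}
If $q = md$ and $(a,b,c)$ realizes a divisor of $d$, then $(a,b,c+m)$ realizes $d+1$.
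\end{proposition}

\begin{proposition}\label{prop:two}
If $q = 2m$ and $a,b,c \leq m$, then $(a,b,c)$ realizes $2$.
\end{proposition}

\begin{proposition}\label{prop:four}
If $q = 4m$, with $a,b \geq m+1$ and $c \geq m+3$, then $(a,b,c)$ realizes $4$.
\end{proposition}

These imply Theorem~\ref{thm:sufficient} as follows. If $a_0+b_0+c_0 = 2m+1$, then $(a_0,b_0,c_0)$ realizes $2$ by Proposition~\ref{prop:two}. We reach $(a,b,c)$ by adding $m$ to a coordinate $d-2$ times, so $(a,b,c)$ realizes $d$ by Proposition~\ref{prop:inflate}.

Otherwise $a,b,c > m$, and $a_0+b_0+c_0 = m+1$, since this sum is congruent to $1$ modulo $m$ and lies between $3$ and $3m$. The triple $(a_0+m,b_0+m,c_0+m)$ has sum $4m+1$ and entries at most $2m$, so it realizes $2$ by Proposition~\ref{prop:two}. If $d > 4$, then $d-4$ applications of Proposition~\ref{prop:inflate} show that $(a,b,c)$ realizes $d$. If $d=4$, this triple is $(a,b,c)$ itself. By Proposition~\ref{prop:four}, it then also realizes $4$ as soon as one of $a,b,c$ exceeds $m+2$.

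It remains to prove the three propositions. The first is an application of inflation \cite{MP}.

\begin{proof}[Proof of Proposition~\ref{prop:inflate}]
Let $T \in \inc^q(a \times b)$ satisfy $\Psi^d(T) = T$. The \newword{content} of $T$ is the binary word of length $q$ recording which labels occur, and $\Psi$ rotates it by one place \cite[Lemma~2.1]{DPS}. So the content of $T$ is $w^m$ for some word $w$ of length $d$. Replacing $T$ by another member of its orbit, we may assume that $w$ begins with $1$ and ends with a longest run of zeros (an empty run if $w$ has no zeros).

Apply the increasing map $\iota(u) = u + \lceil u/d \rceil - 1$ to the labels of $T$, obtaining $U = \iota(T) \in \inc^{q+m}(a \times b)$. For $1 \leq u \leq d$, we have $\iota(u) = u$ and $\iota(u+q) = u+q+m$. Since the motion of the $\bullet$'s depends only on the relative order of the labels, induction gives $\Psi^t(U) + t = \iota(\Psi^t(T)+t)$ for $0 \leq t \leq d$. As $\iota(T+d) = U+d+1$, we get $\Psi^d(U) = U+1$. This tableau has no label $1$, so $\Psi^{d+1}(U) = U$.

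The content of $U$ is $(w0)^m$. The cyclic word $w0$ has a unique longest run of zeros, so this content has least period $d+1$. Hence the orbit of $U$ has cardinality exactly $d+1$.
\end{proof}

For the other two propositions we write down whole orbits. Assign to each box $\bbb$ a \newword{period} $\omega(\bbb) \in \{1,2,4\}$, a \newword{base} $\beta(\bbb) \in \mathbb{Z}$, and a \newword{phase} $\tau(\bbb) \in \mathbb{Z}$. For $t \in \mathbb{Z}$, set
\[
T_t(\bbb) = \beta(\bbb) + 1 + \big( (\tau(\bbb) - t) \bmod \omega(\bbb) \big),
\]
using least nonnegative residues. Call $\bbb$ \newword{active} at time $t$ if $t \equiv \tau(\bbb) \pmod{\omega(\bbb)}$. A box $\bbb$ and a successor $\bbb'$ form a \newword{tight} pair if $\beta(\bbb') = \beta(\bbb) + \omega(\bbb)$.

\begin{lemma}\label{lem:waves}
Suppose the following hold.
\begin{itemize}
\item[(W1)] We have $\beta(1,1) = 0$ and $\beta(a,b) + \omega(a,b) = q$.
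\item[(W2)] If $\bbb$ and a successor $\bbb'$ are not tight, then both have period $4$, with $\beta(\bbb') = \beta(\bbb)+2$ and $\tau(\bbb') = \tau(\bbb)-1$.
\item[(W3)] At every time, each active box other than $(a,b)$ is tight with an active successor, and each active box other than $(1,1)$ is tight with an active predecessor.
\end{itemize}
Then $T_t \in \inc^q(a \times b)$ and $\Psi(T_t) = T_{t+1}$ for all $t$. The cardinality of this orbit is the largest period of a box.
\end{lemma}

\begin{proof}
Let $S = T_{t+1}+1$. If $\bbb$ is inactive at time $t$, then $S(\bbb) = T_t(\bbb)$. If it is active, then $T_t(\bbb) = \beta(\bbb)+1$ and $S(\bbb) = \beta(\bbb) + \omega(\bbb)+1$. So a tight pair has $T_t(\bbb) < T_t(\bbb')$ and $S(\bbb) \leq T_t(\bbb')$, with equality in the latter exactly when both boxes are active. Any other pair has $T_t(\bbb) \leq S(\bbb) = T_t(\bbb') - 1$ by (W2). With (W1), this shows that $T_t \in \inc^q(a \times b)$. With (W3), it shows that $S$ and the set of active boxes satisfy the recursion (K1), (K2). Hence $S = T_t^\sharp$. The last assertion is clear from the formula for $T_t$.
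\end{proof}

The two constructions share two features. First, let the \newword{rank} of $(i,j)$ be $\nu = i+j-1$. We will choose $K$ with $1 \leq K \leq \min(a,b)$, and call a box \newword{frozen} if $\nu < K$ or $\nu > a+b-K$. Frozen boxes will have period $1$, so that they are always active, and they will be tight with all their neighbors. The boxes of ranks $K$ and $a+b-K$ will have period $2$, with phases alternating in parity along each of these two antidiagonals. A box of rank $K-1$ then has two successors, one of which is active at any given time. The same holds for the two predecessors of a box of rank $a+b-K+1$. So (W3) holds at every frozen box. It also holds for the predecessors of a box of rank $K$, and for the successors of a box of rank $a+b-K$.

Second, call an integer-valued function $f(i,j)$ \newword{gentle} if it weakly increases with $i$, weakly decreases with $j$, and satisfies $f(i+1,j) \leq f(i,j+1)+1$. Maxima and minima of gentle functions are gentle. If $f$ is gentle, then each of $f(i,j)$ and $f(i+1,j+1)$ equals $f(i,j+1)$ or $f(i+1,j)$. That is, a box with two successors shares its value with one of them, and similarly for predecessors.

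\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $K = a+b-m = m+1-c$, so that $1 \leq K \leq \min(a,b)$. Give every unfrozen box period $2$ and the gentle phase
\[
\tau(i,j) = \min(i,\ b+1-j,\ K).
\]
Since the period depends only on the rank, we may choose bases so that $\beta(1,1) = 0$ and all pairs are tight. Then $\beta(a,b) + \omega(a,b) = 2(K-1) + 2(m-K+1) = q$.

We have $\tau = i$ on rank $K$ and $\tau = b+1-j$ on rank $a+b-K$, so the phases alternate there. On unfrozen boxes, $\tau = 1$ in the first row and last column, and $\tau = K$ in the first column and last row. This gives (W3) for the remaining boxes with only one successor or predecessor, and gentleness gives it for the others. Now apply Lemma~\ref{lem:waves}.
\end{proof}

For $a=b=c=3$, this construction yields the orbit of Example~\ref{ex:promotion}.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Write $a = m+h$ and $b = m+v$, and let $K = h+v+1$. Then $h,v \geq 1$ and $a+b-K = 2m-1$. The hypothesis $c \geq m+3$ says that $K \leq m-1$.

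We cut the rectangle along a \newword{seam} of boxes from $(1,b)$ to $(a,1)$, made up of $K$ antidiagonal \newword{runs} (see Example~\ref{ex:four}):
\begin{itemize}
\item for $1 \leq n \leq h$, run $n$ consists of $(2n-1,b+1-n)$ and $(2n,b-n)$;
\item run $h+1$ consists of the $m+1-K \geq 2$ boxes from $(2h+1,b-h)$ to $(a-v,2v+1)$;
\item for $1 \leq n \leq v$, run $K+1-n$ consists of $(a-n,2n)$ and $(a+1-n,2n-1)$.
\end{itemize}
The seam passes from each run to the next by one step down or one step left. Its ranks lie between $m+1$ and $2m-2$, and so strictly between $K$ and $a+b-K$. Call an unfrozen box off the seam \newword{early} if it is left of the seam in its row, and \newword{late} otherwise. No early box is adjacent to a late one. All boxes of rank $K$ are early, and all boxes of rank $a+b-K$ are late.

Give seam boxes period $4$, and early and late boxes period $2$. Define
\[
\beta = \begin{cases}
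\nu - 1 & \text{if } \nu < K, \\
2\nu - K - 1 & \text{on early boxes and on the seam,} \\
2\nu - K + 1 & \text{on late boxes,} \\
\nu + 2m - K + 1 & \text{if } \nu \geq 2m.
\end{cases}
\]
Then (W1) holds, and the only pairs that are not tight are those joining consecutive runs. Set $\tau(1,b) = 1$. Moving along the seam, change $\tau$ by $+2$ at each step within a run, by $-1$ at each step down, and by $+1$ at each step left. Then (W2) holds, and the phases on run $n$ have the parity of $n$. Finally, let $\tau = f$ on early boxes and $\tau = f'$ on late boxes, where
\begin{gather*}
f_- = \min(\lfloor i/2 \rfloor + 1,\ h+1), \qquad f_+ = \max(K - \lfloor j/2 \rfloor,\ h+1), \\
f = \min\big(f_+,\ \max(f_-,\ K+1-j,\ i-h)\big), \\
f' = \min\big(b+1-j,\ \max(i-a+K,\ h+1)\big).
\end{gather*}
Both $f$ and $f'$ are gentle. It remains to check (W3).

We have $f = i$ on rank $K$ and $f' = b+1-j$ on rank $a+b-K$, so the phases alternate there. Early boxes avoid the last row and column; on them, $f=1$ in the first row and $f=K$ in the first column. Late boxes avoid the first row and column; on them, $f'=1$ in the last column and $f'=K$ in the last row. By gentleness, we now need only consider the seam, the early boxes with a successor on the seam, and the late boxes with a predecessor on the seam.

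Two consecutive boxes of a run have a common predecessor, which we call an \newword{entrance} of the run, and a common successor, which we call an \newword{exit}. Their phases differ by $2$. So if the entrances and exits of run $n$ have phase $n$ for every $n$, then (W3) holds on the seam, for the successors of each entrance, and for the predecessors of each exit. The following list verifies these phases and treats all other boxes next to the seam.
\begin{itemize}
\item The entrances of run $h+1$ have $i \geq 2h+1$ and $j \geq 2v+1$, so $f_- = f_+ = f = h+1$. Its exits have $i \leq a-v$ and $j \leq b-h$, so $f' = h+1$.
\item For $n \leq h+1$, consider the entrance $(2n-1,b-n)$ of run $n$ and, if $n>1$, the box above it. On both, $f_- = n$, while $K+1-j \leq n$ and $i-h \leq n$. So $f = n$ on both.
\item For $n \leq v+1$, consider the entrance $(a-n,2n-1)$ of run $K+1-n$ and, if $n>1$, the box to its left. On both, $f_+ = K+1-n \leq m-n = i-h$. So $f = K+1-n$ on both.
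\item For $n \leq h$, consider the exit $(2n,b+1-n)$ of run $n$ and the box below it. On both, $f' = b+1-j = n$.
\item For $n \leq v$, consider the exit $(a+1-n,2n)$ of run $K+1-n$ and the box to its right. On both, $b+1-j \geq m-n \geq K+1-n$. So $f' = K+1-n$ on both.
\end{itemize}
Thus each early box next to the seam is an entrance or shares its phase with a successor, and each late box next to the seam is an exit or shares its phase with a predecessor. This proves (W3), and Lemma~\ref{lem:waves} gives an orbit of cardinality $4$.
\end{proof}

\begin{example}\label{ex:four}
The smallest case of Proposition~\ref{prop:four} is $(a,b,c) = (5,5,7)$, where $m=4$ and $K=3$. The construction gives the following tableau, with the seam shaded. Its orbit in $\inc^{16}(5 \times 5)$ has cardinality $4$.
\[
T_0 = \begin{ytableau}
1 & 2 & 4 & 6 & *(lightgray) 8 \\
2 & 3 & 5 & *(lightgray) 10 & 12 \\
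4 & 5 & 7 & *(lightgray) 11 & 14 \\
6 & *(lightgray) 8 & *(lightgray) 9 & 13 & 15 \\
*(lightgray) 10 & 12 & 14 & 15 & 16
\end{ytableau}
\]
\end{example}

\end{document}
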